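\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Un}{\mathrm{U}(n)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Absolute stability with time-dependent delays]{Absolute stability and absolute hyperbolicity in systems with time-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear delay differential equation is absolutely stable when no choice of delays can destabilize it. Exact criteria are known for constant delays. We extend them to delays that depend on time. For arbitrary time-dependent delays, we obtain a necessary and sufficient condition in terms of one joint spectral radius. For slowly varying delays of arbitrary size, the phases in the constant-delay criterion have to be replaced by unitary matrices, and the resulting condition is exact up to its boundary. In particular, a robustly absolutely stable system with two delays can be destabilized by arbitrarily slow variation of the delays, while a system with one delay cannot. We prove the corresponding criteria for absolute hyperbolicity as well.
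\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Delay differential equations (DDEs) describe lasers with feedback, populations, machining processes, and control over communication networks. In such models the delays are seldom known accurately, and they often drift in time. One therefore looks for conditions under which the linearization at an equilibrium,
\begin{equation}\label{eq:dde}
\dot x(t)=A_0x(t)+\sum_{k=1}^m A_kx\bigl(t-\tau_k(t)\bigr),\qquad x\in\C^n,\quad A_k\in\C^{n\times n},
\end{equation}
is stable whatever the delays are. This property is called \emph{absolute stability}. The system is \emph{absolutely hyperbolic} if no choice of delays produces a nonzero solution bounded on the whole line.

For constant delays, Yanchuk, Wolfrum, Pereira and Turaev \cite{YWPT} characterized both properties by the spectra of the matrices
\[
S(\Phi)=A_0+\sum_{k=1}^mA_ke^{i\varphi_k},\qquad \Phi=(\varphi_1,\dots,\varphi_m)\in\mathbb T^m .
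\]
Their Theorem~2 states that \eqref{eq:dde} is hyperbolic for all constant delays if and only if $S(0)$ is nonsingular and no $S(\Phi)$ has an eigenvalue $i\omega$ with real $\omega\ne0$. It is stable for all constant delays if and only if, in addition, $A_0$ is Hurwitz.

We remove the assumption that the delays are constant. With no restriction on $n$, $m$ or the structure of the matrices, we obtain:
\begin{itemize}
\item necessary and sufficient conditions for stability, and for hyperbolicity, under all time-dependent delays (Theorem~\ref{thm:arb});
\item criteria for slowly varying delays of any size, exact up to their boundary, in which unitary matrices take the place of the phases (Theorem~\ref{thm:slow} and Corollary~\ref{cor:unitary});
\item validity of the strict form of the criterion of \cite{YWPT} whenever the product of the size and the speed of the delays is small (Theorem~\ref{thm:prod}).
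\end{itemize}

We now review the earlier work. Other criteria for constant delays can be found in \cite{HIT,ChenLatchman,Bliman,Scholl}. It is well known that time dependence of a delay can change stability \cite{Louisell}. For time-dependent delays, the Razumikhin and Krasovskii methods give sufficient conditions \cite{HVL,Fridman}; see also the review \cite{BBD}. The Riccati condition of the Krasovskii method was recently characterized in \cite{Humpherys}, and it is strictly stronger than the constant-delay criterion. Leishman and Webb \cite{LW} give a sufficient condition, valid for all bounded continuous delays, in terms of the moduli of the matrix entries. Exact conditions are available for positive systems, where time dependence of the delays does not affect stability \cite{Briat}. We are not aware of an exact criterion for general matrices.

Our results have analogues in neighbouring problems. Theorem~\ref{thm:arb} resembles the theorem of Chazan and Miranker on asynchronous iterations \cite{CM} and the converse small-gain theorem of Dahleh and Ohta \cite{DO}. Theorem~\ref{thm:slow} resembles the theorem of Poolla and Tikku on slowly varying perturbations \cite{PT}. In \cite{DO,PT} the destabilizing perturbation may be a general operator of bounded norm, whereas here it must be a change of the time argument. Our sufficiency proofs are mostly of small-gain type, and the main work lies in constructing the destabilizing delays.

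\section{General criteria for absolute stability}\label{sec:crit}

We write $\sigma(A)$ for the spectrum, $\rho(A)$ for the spectral radius, and $\langle y,x\rangle=y^*x$. A matrix is \emph{hyperbolic} if it has no eigenvalue on $i\R$, and \emph{Hurwitz} if all its eigenvalues have negative real parts.

\begin{defn}
Delays $\tau_k:\R\to[0,\infty)$ are \emph{admissible} if they are measurable, locally bounded, and $t-\tau_k(t)\to\infty$ as $t\to\infty$. Their \emph{size} is $T=\max_k\sup\tau_k$, and their \emph{speed} $\delta$ is the largest of their Lipschitz constants. Both may be infinite.

For given delays, system \eqref{eq:dde} is \emph{stable} if every solution with a bounded continuous history on $(-\infty,0]$ tends to zero. It is \emph{exponentially stable} if these solutions satisfy $|x(t)|\le Ce^{-\kappa t}\sup_{s\le0}|x(s)|$ for some $C,\kappa>0$. It is \emph{hyperbolic} if zero is its only solution defined and bounded on $\R$.
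\end{defn}

For constant delays these notions agree with those of \cite{YWPT}. Hyperbolicity for all constant delays forces $A_0$ to be hyperbolic (Lemma~\ref{lem:const}). For such $A_0$, let $G$ be the Green function of $\dot x=A_0x$, so that $G*f$ is the bounded solution of $\dot x=A_0x+f$ for bounded $f$. If $A_0$ is Hurwitz, then $G(t)=e^{A_0t}$ for $t>0$ and $G(t)=0$ for $t<0$. We fix $\gamma>0$ with $\|G(t)\|=O(e^{-3\gamma|t|})$ and put $B_k(\omega)=(i\omega-A_0)^{-1}A_k$.

Three numbers govern constant, slow and arbitrary delays, respectively:
\begin{align*}
r_c&=\max_{\omega\in\R,\ \Phi\in\mathbb T^m}\rho\Bigl(\sum_{k}B_k(\omega)e^{i\varphi_k}\Bigr),\\
r_s&=\max_{\omega\in\R,\ U\in\Un^m}\rho\Bigl(\sum_{k}B_k(\omega)\otimes U_k\Bigr),\\
r_a&=\lim_{N\to\infty}\alpha_N^{1/N},\qquad
\alpha_N=\sum_{k_1,\dots,k_N}\int_{\R^N}\bigl\|G(s_1)A_{k_1}\cdots G(s_N)A_{k_N}\bigr\|\,ds .
\end{align*}
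Sums over $k$ run from $1$ to $m$, and $\Un$ is the unitary group. The sequence $\alpha_N$ is submultiplicative, so the limit exists and equals $\inf_N\alpha_N^{1/N}$. Since $B_k$ is the Fourier transform of $GA_k$, the $N$-th power of $\sum_kB_k(\omega)\otimes U_k$ has norm at most $\alpha_N$. Hence
\[
r_c\le r_s\le r_a .
\]
The conditions of \cite{YWPT} for absolute hyperbolicity hold when $r_c<1$ and fail when $r_c>1$.

\begin{thm}\label{thm:arb}
System \eqref{eq:dde} is stable for all admissible delays if and only if the following two conditions hold:

\textup{(B1) [stable undelayed part]:} $A_0$ is Hurwitz.

\textup{(B2) [contraction]:} $r_a<1$.

\noindent In this case there are $C,c>0$, depending only on the matrices, such that for all bounded delays
\begin{equation}\label{eq:decay}
|x(t)|\le Ce^{-ct/(1+T)}\sup_{s\le0}|x(s)|,\qquad t\ge0 .
\end{equation}
System \eqref{eq:dde} is hyperbolic for all admissible delays if and only if $A_0$ is hyperbolic and \textup{(B2)} holds. If $A_0$ is hyperbolic and $r_a>1$, then some bounded periodic delays produce a nonzero periodic solution.
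\end{thm}

The number $r_a$ is a continuous version of the joint $1$-radius studied in \cite{Protasov}. Section~\ref{sec:arb} explains its geometric meaning. The delays that we construct for $r_a\ge1$ vary rapidly. For slow delays the threshold is different.

\begin{thm}\label{thm:slow}
Let $A_0$ be hyperbolic.

\textup{(I)} If $r_s<1$, there is $\delta_0>0$, depending only on the matrices, such that \eqref{eq:dde} is hyperbolic for all bounded delays of speed at most $\delta_0$. If $A_0$ is Hurwitz, it is exponentially stable for all these delays.

\textup{(II)} If $r_s>1$, then for every $\delta_0>0$ there are periodic delays of speed at most $\delta_0$ for which \eqref{eq:dde} is not hyperbolic. There are also such delays for which it has an exponentially growing solution.
\end{thm}

This theorem can be put in the form of the criterion of \cite{YWPT}. Define
\[
\mathbf S(U)=A_0\otimes I+\sum_{k=1}^mA_k\otimes U_k,\qquad U\in\Un^m .
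\]
We call \eqref{eq:dde} \emph{stable (hyperbolic) for slow delays} if, for some $\delta_0>0$, it is stable (hyperbolic) for all bounded delays of speed at most $\delta_0$. A property is \emph{robust} if it holds for all matrices close enough to $A_0,\dots,A_m$.

\begin{cor}\label{cor:unitary}
System \eqref{eq:dde} is robustly stable for slow delays if and only if $\mathbf S(U)$ is Hurwitz for all $U\in\Un^m$. It is robustly hyperbolic for slow delays if and only if $\mathbf S(U)$ is hyperbolic for all $U\in\Un^m$.
\end{cor}

Thus the test still concerns the eigenvalues of a compact family of matrices. For fixed $\omega$, the maximum defining $r_s$ is a noncommutative structured singular value, of the kind studied in \cite{BGH,SS}.

Unitary matrices appear for the following reason. The operator $x\mapsto x(\cdot-\tau_k(\cdot))$ with a slow delay is nearly unitary and nearly preserves frequencies. However, two such operators need not nearly commute: reversing their order displaces the argument by an amount that can be of order $\delta T$. For $m=1$ the issue does not arise, and indeed $r_s=r_c$ because $\rho(B\otimes U)=\rho(B)$. For any $m$ it disappears when $\delta T$ is small.

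\begin{thm}\label{thm:prod}
Let $A_0$ be hyperbolic and $r_c<1$. There is $c>0$ such that \eqref{eq:dde} is hyperbolic for all bounded delays with $\delta(1+T)\le c$. If $A_0$ is Hurwitz, it is exponentially stable for all these delays.
\end{thm}

For bounded delays of unrestricted speed, Theorem~\ref{thm:arb} leaves only the case $r_a=1$ undecided. When $A_0$ has real spectrum, stability in this case is decided by the nonsingularity condition of \cite{YWPT}.

\begin{thm}\label{thm:crit}
Let $\sigma(A_0)\subset\R$. System \eqref{eq:dde} is exponentially stable for all bounded measurable delays if and only if $A_0$ is Hurwitz, $S(0)$ is nonsingular, and $r_a\le1$.
\end{thm}

\noindent\textbf{Organisation of the manuscript.} Section~\ref{sec:ex} evaluates the criteria for scalar equations and two planar systems. Section~\ref{sec:arb} develops the geometry behind $r_a$. Section~\ref{sec:slow} treats slow delays and constructs the hierarchical delays needed for Theorem~\ref{thm:slow}. The proofs of the results above are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:con} lists what remains open.

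\section{Scalar DDEs and planar examples}\label{sec:ex}

For $n=1$ and $A_k=a_k$, all three numbers equal $\sum_k|a_k|/|\Re a_0|$. The scalar equation is therefore stable for all admissible delays exactly when $\Re a_0+\sum_k|a_k|<0$. The equation $\dot x(t)=(i-1)x(t)+x(t-2\pi)$ has $r_a=1$, $S(0)\neq0$ and the solution $e^{it}$. Hence the spectral hypothesis of Theorem~\ref{thm:crit} cannot be dropped. In dimension two, each of the inequalities $r_c\le r_s\le r_a$ can be strict.

\subsection{One delay}
If $m=1$ and $A_1=bc^*$ has rank one, put $g(t)=c^*G(t)b$. The definitions give $r_c=r_s=\max|\hat g|$ and $r_a=\|g\|_{L^1}$. For the oscillator
\[
\ddot x(t)+2\beta\dot x(t)+(1+\beta^2)x(t)=a\,x(t-\tau(t)),\qquad 0<\beta\le1,
\]
we have $g(t)=ae^{-\beta t}\sin t$ for $t>0$. Thus the threshold for constant or slow delays is $|a|=2\beta$, while stability for all admissible delays is equivalent to
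\[
|a|<(1+\beta^2)\tanh(\pi\beta/2).
\]
The ratio of the two thresholds tends to $4/\pi$ as $\beta\to0$.

\subsection{Two delays}\label{sec:pauli}
Let $a>0$ and consider
\begin{equation}\label{eq:pauli}
\dot x(t)=-x(t)+a\begin{pmatrix}1&0\\0&-1\end{pmatrix}x(t-\tau_1(t))+a\begin{pmatrix}0&1\\1&0\end{pmatrix}x(t-\tau_2(t)).
\end{equation}
Since $(z_1A_1+z_2A_2)^2=a^2(z_1^2+z_2^2)I$, we have $r_c=\sqrt2\,a$. For $U_k=A_k/a$, the matrix $\sum_kA_k\otimes U_k$ has the eigenvector $e_1\otimes e_1+e_2\otimes e_2$ with eigenvalue $2a$. Also $\alpha_N=(2a)^N$, so $r_s=r_a=2a$.

For $1/2<a<1/\sqrt2$, system \eqref{eq:pauli} is therefore robustly stable for all constant delays, but periodic delays of arbitrarily small speed make it exponentially unstable. In particular, the dependence on $T$ cannot be removed from Theorem~\ref{thm:prod}.

\section{Arbitrary delays, geometric interpretation}\label{sec:arb}

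\subsection{Auxiliary results}
The first lemma is implicit in \cite{YWPT}.

\begin{lem}\label{lem:const}
If \eqref{eq:dde} is hyperbolic for all constant delays, then $A_0$ is hyperbolic and $\rho(\sum_kB_k(\omega))\le1$ for all $\omega\in\R$.
\end{lem}

\begin{proof}
Let $F(\omega,z)=\det(i\omega-A_0-z\sum_kA_k)$. Taking equal delays, we see that $F(\omega,z)\ne0$ for $\omega\ne0$, $|z|=1$, and that $F(0,1)\ne0$. The number of zeros of $F(\omega,\cdot)$ in $|z|<1$ is locally constant for $\omega\ne0$ and vanishes for large $|\omega|$. Hence it vanishes for all $\omega\ne0$, and by Hurwitz's theorem also for $\omega=0$. Both assertions follow.
\end{proof}

In the rest of this section and in Section~\ref{sec:slow}, $A_0$ is hyperbolic. For a seminorm $p$ on $\C^n$ define the seminorm
\[
(\Lop p)(y)=\sum_k\int_\R p\bigl(A_k^*G(s)^*y\bigr)\,ds .
\]

\begin{lem}\label{lem:norm}
\textup{(I)} For every $\theta>r_a$ there is a norm $p$ with $\Lop p\le\theta p$.

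\textup{(II)} If $r_a>0$, there is a seminorm $p\ne0$ with $\Lop p=r_ap$.
\end{lem}

\begin{proof}
Let $p_0$ be the Euclidean norm. Then $\Lop^Np_0\le\alpha_Np_0$, and $\sum_j(\Lop^Np_0)(e_j)\ge\alpha_N\ge r_a^N$ for the standard basis $e_j$. Thus $p_\theta=\sum_{N\ge0}\theta^{-N}\Lop^Np_0$ is a norm, and $\Lop p_\theta=\theta(p_\theta-p_0)$. This proves (I).

If $r_a>0$, then $\sum_jp_\theta(e_j)\to\infty$ as $\theta\downarrow r_a$. Divide $p_\theta$ by this sum. The resulting norms are equi-Lipschitz, and any limit point satisfies (II).
\end{proof}

\subsection{The radius $r_a$ in terms of convex sets}
A seminorm $p$ is the support function of the compact, convex, balanced set
\[
K=\{x:\Re\langle y,x\rangle\le p(y)\ \text{for all }y\}.
\]
We write $\|\cdot\|_K$ for the norm on $\operatorname{span}K$ with unit ball $K$. Replace the delayed terms of \eqref{eq:dde} by inputs $u_k(t)\in K$. The bounded response is
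\begin{equation}\label{eq:resp}
x(t)=\sum_k\int_\R G(s)A_ku_k(t-s)\,ds .
\end{equation}
The possible values of $x(0)$ form a convex set. Maximizing the integrand pointwise shows that its support function is $\Lop p$. The same holds if only compactly supported step functions are used as inputs.

Thus (B2) says that, for a suitable norm, inputs from the unit ball produce responses in a strictly smaller ball. This is a Razumikhin-type condition, and the next lemma shows that it is necessary.

\subsection{Construction of resonances}
We use Lyapunov's convexity theorem in the following form \cite[Ch.~IX]{DU}. If $F$ is an integrable matrix function on an interval $I$, and $\beta_j\ge0$ are finitely many numbers with sum $1$, then $I$ has a measurable partition into sets $E_j$ with $\int_{E_j}F=\beta_j\int_IF$.

\begin{lem}\label{lem:res}
If $r_a\ge1$, there are admissible delays for which \eqref{eq:dde} has a solution that is bounded on $\R$ and does not tend to zero as $t\to\infty$. If $r_a>1$, the delays can be chosen bounded, and both the delays and the solution periodic.
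\end{lem}

\begin{proof}
Take $p$ from Lemma~\ref{lem:norm}(II), the corresponding set $K$, and $V=\operatorname{span}K$. If $p(y)=0$, then $p(A_k^*G(s)^*y)=0$ for $s\neq0$. Hence $G(s)A_kV\subset V$.

Choose $c_l\in[1,2]$ and $\varepsilon_l>0$, $l\in\Z$, with
\[
c_{l+1}\le(r_a-3\varepsilon_l)c_l .
\]
Any strictly decreasing sequence $c_l$ allows this. If $r_a>1$, we take $c_l=1$ and make all the choices below periodically in $l$.

1. \emph{Inputs.} The values $x(0)$ produced in \eqref{eq:resp} by compactly supported $K$-valued step functions are dense in $r_aK$. For each $l$, choose finitely many such inputs $u^{l,j}$ whose values $v_{l,j}$ form an $\varepsilon_l$-net of $r_aK$ in the norm $\|\cdot\|_K$. Choose $R_l\ge1$ so large that these inputs are supported in $(-R_l,R_l)$ and
\[
\sum_k\int_{|s|>R_l}\|G(s)A_k\|_K\,ds\le\varepsilon_l .
\]
Cover $\R$ by consecutive intervals $I_l$, where $I_l$ consists of one window of length $2R_l$ for each $j$. On the window with midpoint $t_{l,j}$, set $u(t)=c_lu^{l,j}(t-t_{l,j})$.

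The response $x$ is bounded, takes values in $V$, and satisfies $\|x(t_{l,j})-c_lv_{l,j}\|_K\le2\varepsilon_l$. So every point of $r_aK$ lies within $3\varepsilon_l$ of some $x(t_{l,j})/c_l$. Comparing support functions on $V$ gives
\begin{equation}\label{eq:hull}
\conv\{x(t_{l,j})\}_j\supset(r_a-3\varepsilon_l)c_lK\supset c_{l+1}K .
\end{equation}

2. \emph{Delays.} Subdivide the windows into intervals of length at most $1$ on which the inputs are constant, with all $t_{l,j}$ among the endpoints. Let $[a,b]\subset I_{l+1}$ be one of them. By \eqref{eq:hull}, on this interval $u_k=\sum_j\beta_{kj}x(t_{l,j})$ with convex weights $\beta_{kj}$. For each $k$, apply Lyapunov's theorem to $F(s)=e^{A_0(b-s)}$ and these weights. On the resulting set $E_{kj}$ put
\[
\tilde u_k(t)=x(t_{l,j}),\qquad \tau_k(t)=t-t_{l,j}.
\]
Replacing $u_k$ by $\tilde u_k$ does not change $\int_a^be^{A_0(b-s)}A_ku_k(s)\,ds$. Hence the equation $\dot{\tilde x}=A_0\tilde x+\sum_kA_k\tilde u_k$ has a solution that agrees with $x$ at all endpoints, and this solution is bounded.

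In particular, $\tilde u_k(t)=\tilde x(t-\tau_k(t))$, so $\tilde x$ solves \eqref{eq:dde}. The delays are admissible, and \eqref{eq:hull} shows that $\tilde x$ does not tend to zero.
\end{proof}

\section{Slowly varying delays}\label{sec:slow}

\subsection{Auxiliary results}
For bounded delays of speed $\delta\le1/2$, put
\[
(D_kx)(t)=x(t-\tau_k(t)),\qquad \B x=\sum_kG*A_kD_kx .
\]
A change of variables gives $\|D_k\|\le(1-\delta)^{-1/2}$ on $L^2(\R)$.

\begin{lem}\label{lem:weight}
If $\rho(\B)<1$ on $L^2(\R;\C^n)$, then \eqref{eq:dde} is hyperbolic. If, in addition, $A_0$ is Hurwitz, then it is exponentially stable.
\end{lem}

\begin{proof}
If $\phi$ is real with Lipschitz constant $\kappa$, Young's inequality gives
\[
\|e^{\phi}\B e^{-\phi}-\B\|\le C\int_\R\|G(s)\|\bigl(e^{\kappa(|s|+T)}-1\bigr)ds .
\]
The spectral radius is upper semicontinuous. So for small $\kappa\in(0,\gamma)$ we have $\rho(\B)<1$ on the weighted space $\{x:e^\phi x\in L^2\}$. A bounded solution satisfies $x=\B x$ and lies in this space for $\phi=-\kappa|t|$. Hence it vanishes.

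Let $A_0$ be Hurwitz, and let $x$ solve an initial value problem. Take a smooth $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $z=\chi x$ solves \eqref{eq:dde} with a forcing term $f$ that is supported in $[0,T+1]$ and bounded by $C\sup_{s\le0}|x(s)|$. The series $\sum_{N\ge0}\B^N(G*f)$ converges in the weighted space with $\phi=\kappa t$. Its sum vanishes for $t<0$ and solves the same forced equation, so it equals $z$. The identity $z=G*(f+\sum_kA_kD_kz)$ and the Cauchy--Schwarz inequality now give the required bound on $e^{\kappa t}|z(t)|$.
\end{proof}

We shall use Vesentini's theorem \cite{Vesentini}: the spectral radius of a holomorphic matrix function is subharmonic.

\begin{lem}\label{lem:contr}
Let $\theta>r_s$. There is $c_0>0$ such that
\[
\Bigl\|\Bigl(\zeta-\sum_kB_k(\omega)\otimes V_k\Bigr)y\Bigr\|\ge c_0\|y\|
\]
for all $\omega\in\R$, all $|\zeta|\ge\theta$, all contractions $V_k$ of a Hilbert space $H$, and all $y\in\C^n\otimes H$.
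\end{lem}

\begin{proof}
First let $H=\C^n$. In a singular value decomposition of $V_k$, replace each singular value $s<1$ by $(z+s)/(1+sz)$. This gives holomorphic functions $V_k(z)$ on the closed unit disc that are unitary for $|z|=1$ and equal $V_k$ at $z=0$. By the maximum principle, $\rho(\sum_kB_k(\omega)\otimes V_k)\le r_s$. Since $B_k(\omega)\to0$ as $|\omega|\to\infty$, compactness gives $c_0$.

In general, $y\in\C^n\otimes H_0$ for a subspace $H_0$ of dimension at most $n$. Project orthogonally onto $\C^n\otimes H_0$ and apply the first case to the compressions of the $V_k$ to $H_0$, extended by zero if necessary.
\end{proof}

\subsection{Hierarchical delays and unitary matrices}
We will label time by digits $\xi=(\xi_1,\dots,\xi_J)\in\Z_q^J$, with $\xi_1$ changing most slowly. A slow delay can shift each digit by an amount that depends on the slower digits. Accordingly, we call a map $h:\Z_q^J\to\Z_q^J$ \emph{triangular} if
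\[
h(\xi)=\xi-a(\xi)\pmod q,\qquad a(\xi)\in\{0,\dots,q-1\}^J,
\]
where $a_j(\xi)$ depends only on $\xi_1,\dots,\xi_{j-1}$.

The next lemma shows that triangular maps imitate any unitary matrix on average. Its induction is modelled on the nesting arguments in the theory of Kakutani equivalence \cite{ORW}.

\begin{lem}\label{lem:nest}
For every $\theta_*<1$ there are $\theta>\theta_*$, integers $q,J$ and a function $w:\Z_q^J\to\Un$ with the following property. For each $U\in\Un$ there is a random triangular map $h$ such that
\[
\E\,w(h(\xi))=\theta\,Uw(\xi)\qquad\text{for all }\xi\in\Z_q^J .
\]
\end{lem}

\begin{proof}
Fix $\vartheta\in(0,1)$ with $\vartheta>\theta_*$. Let $\{g(b):b\in\Z_q\}$ be a $(1-\vartheta)$-net of $\Un$ in the operator norm, invariant under change of sign. The convex hull of $\Un$ is the unit ball of this norm. Comparing support functions, we find for each $V\in\Un$ a probability vector $\pi_V$ with $\sum_b\pi_V(b)g(b)=\vartheta V$.

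Put $w_J(\xi)=g(\xi_1)\cdots g(\xi_J)$. We prove by induction that $w_J$ has the required property with a factor $\theta_J$, where
\[
\theta_1=0,\qquad\theta_{J+1}=\frac{\vartheta}{q}+\Bigl(1-\frac1q\Bigr)\theta_J .
\]
This suffices, because $\theta_J\to\vartheta$. For $J=1$ use a uniformly random shift and $\sum_bg(b)=0$.

For the inductive step write $\xi=(\xi_1,\xi')$. Choose $a\in\Z_q$ uniformly, and for each value of $\xi_1$ set $b=\xi_1-a$ and $V=Ug(\xi_1)$. Put $h(\xi)=(b,h_{\xi_1}(\xi'))$, where $h_{\xi_1}$ is chosen as follows. With probability $\pi_V(b)$ it is the identity. Otherwise it is the random map that the induction hypothesis assigns to $g(b)^{-1}V$. Then $h$ is triangular, and
\begin{align*}
\E\,w_{J+1}(h(\xi))&=\frac1q\sum_b\Bigl[\pi_V(b)g(b)+\bigl(1-\pi_V(b)\bigr)\theta_JV\Bigr]w_J(\xi')\\
&=\theta_{J+1}Uw_{J+1}(\xi).\qedhere
\end{align*}
\end{proof}

An approximate eigenfunction would not prove instability, since the operators involved are not normal. We obtain a true eigenvalue by estimating a trace. By the theorems of Lidskii and Weyl \cite{Simon}, a Hilbert--Schmidt operator $\K$ with $\rho(\K)\le1$ satisfies
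\begin{equation}\label{eq:weyl}
|\tr\K^N|\le\|\K\|_{\mathrm{HS}}^2\qquad\text{for all }N\ge2 .
\end{equation}

\begin{lem}[\textbf{Hierarchical delays}]\label{lem:trace}
Let $r_s>1$ and $\delta_0>0$. There are $P\ge1$ and $P$-periodic delays of speed at most $\delta_0$ such that the operator
\[
\K u=\sum_kA_kD_k(G*u)
\]
on $L^2(\R/P\Z;\C^n)$ has an eigenvalue of modulus greater than $1$.
\end{lem}

\begin{proof}
The kernel of $\K$ is $\sum_kA_kG_P(t-\tau_k(t)-s)$, where $G_P(t)=\sum_{j\in\Z}G(t+jP)$. The functions $G_P$ are bounded in $L^\infty$ and in $L^1(0,P)$, uniformly in $P\ge1$. Hence $\|\K\|_{\mathrm{HS}}^2\le C_0P$, where $C_0$ depends only on the matrices. By \eqref{eq:weyl}, it suffices to achieve $|\tr\K^N|>C_0P$ for some $N\ge2$.

1. \emph{A finite model.} Choose $\omega$ attaining the maximum in $r_s$. The matrices $C_k=A_k(i\omega-A_0)^{-1}$ are simultaneously similar to the $B_k(\omega)$. Writing the tensor products as maps on matrices, we find $U_k\in\Un$ and $0\ne X\in\C^{n\times n}$ with
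\[
\sum_kC_kXU_k=\zeta X,\qquad|\zeta|=r_s .
\]
Apply Lemma~\ref{lem:nest} with $\theta r_s>1$, and let $h_k$ be the random map assigned to $U_k$. For $h=(h_1,\dots,h_m)$ let $M(h)$ act on functions $Y:\Z_q^J\to\C^n$ by
\[
(M(h)Y)(\xi)=\sum_kC_kY(h_k(\xi)).
\]
The matrix $\bar M=\E M(h)$ multiplies each column of $Xw(\xi)$ by $\theta\zeta$, so $\rho(\bar M)>1$.

Fix $1<\mu<\rho(\bar M)$. Since $\limsup_N|\tr\bar M^N|^{1/N}=\rho(\bar M)$, we have $|\tr\bar M^N|\ge\mu^N$ for infinitely many $N$. Now $\bar M^N$ is the expectation of a product of $N$ independent copies of $M(h)$. For these $N$ there are therefore tuples $h^1,\dots,h^N$ of triangular maps with
\begin{equation}\label{eq:bigtrace}
\bigl|\tr\bigl(M(h^1)\cdots M(h^N)\bigr)\bigr|\ge\mu^N .
\end{equation}

2. \emph{Closed paths.} Write $h^l_k(\xi)=\xi-a^l_k(\xi)$. A \emph{path} consists of a point $\xi^0\in\Z_q^J$ and indices $k_1,\dots,k_N$. It visits the points $\xi^l=h^l_{k_l}(\xi^{l-1})$, and its \emph{displacement} is $\sum_la^l_{k_l}(\xi^{l-1})\in\Z^J$. The path is closed exactly when its displacement lies in $q\Z^J$. At most $N^J$ vectors $\nu\in q\Z^J$ occur as displacements. For each of them let
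\[
f_\nu=\sum_{\text{paths with displacement }\nu}\tr\bigl(A_{k_1}G*\dots*A_{k_N}G\bigr).
\]
The trace in \eqref{eq:bigtrace} equals $\sum_\nu\int f_\nu(t)e^{-i\omega t}dt$. Hence $\|f_\nu\|_{L^1}\ge\mu^NN^{-J}$ for some $\nu$.

There is $C_1$, independent of $N$, with $\int|f_\nu(t)|e^{\gamma|t|}dt\le e^{\gamma C_1N}$. The integral of $|f_\nu|$ over $|t|>C_1N$ is thus at most $1$, and
\[
\sup|f_\nu|\ge\frac{\mu^NN^{-J}-1}{2C_1N}.
\]
We can therefore fix $N\ge2$, the maps $h^l_k$, a vector $\nu\in q\Z^J$ and $t_*\in\R$ such that
\begin{equation}\label{eq:fnu}
q^{-J}|f_\nu(t_*)|>C_0 .
\end{equation}
From now on, the constants in $O(\cdot)$ may depend on these data.

3. \emph{The delays.} Let $\Lambda$ be a large multiple of $q$. Put
\[
L_j=\Lambda^{2(J+1-j)}\quad(0\le j\le J+1),\qquad P=NL_0 .
\]
Assign to $t\in\R$ the digits $\xi_j(t)=\lfloor t/L_j\rfloor\bmod q$, $1\le j\le J$, and the \emph{round} $l(t)\in\{1,\dots,N\}$ with $l(t)\equiv-\lfloor t/L_0\rfloor\pmod N$. Each pair $(l,\xi)$ occupies the fraction $1/(Nq^J)$ of a period. Let $\chi$ be the indicator function of $\{t:l(t)=N\}$, and consider the $P$-periodic step functions
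\begin{equation}\label{eq:steps}
L_0+\sum_{j=1}^JL_j\Bigl[a^{l(t)}_{k,j}\bigl(\xi(t)\bigr)-\nu_j\chi(t)\Bigr]-t_*\chi(t).
\end{equation}
Number the terms by $j=0,\dots,J+1$. For $j\ge1$, the $j$-th term is $O(L_j)$. By triangularity, it is constant between consecutive points of $L_{j-1}\Z$.

Define $\tau_k$ by replacing the $j$-th term, for each $j\ge1$, with its centered moving average over a window of length $\Lambda L_j$. For large $\Lambda$ these delays are positive, and their speed is $O(1/\Lambda)$. They coincide with \eqref{eq:steps} at every $t$ such that $\dist(t,L_{j-1}\Z)\ge\Lambda L_j$ for $1\le j\le J+1$.

4. \emph{The trace.} Composing the kernels, we obtain
\begin{multline}\label{eq:loop}
\tr\K^N=\int_0^Pdt\sum_{k_1,\dots,k_N}\int_{\R^{N-1}}ds\;
\tr\Bigl[A_{k_1}G(s_1)\cdots A_{k_{N-1}}G(s_{N-1})\\
\times A_{k_N}G_P\bigl(t_{N-1}-\tau_{k_N}(t_{N-1})-t\bigr)\Bigr],
\end{multline}
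where $t_0=t$ and $t_p=t_{p-1}-\tau_{k_p}(t_{p-1})-s_p$. The integrand is $O(\prod_p\|G(s_p)\|)$. Up to an error $o(P)$ as $\Lambda\to\infty$, we may thus restrict the integration to $|s_p|\le\sqrt\Lambda$ and to those $t$ with
\[
\dist(t,L_{j-1}\Z)\ge2\Lambda L_j,\qquad1\le j\le J+1 .
\]
Indeed, the excluded $t$ fill a fraction $O(1/\Lambda)$ of the period.

In \eqref{eq:steps}, the terms with index less than $j$ are multiples of $L_{j-1}$. So, by induction on $p$, each step $t_{p-1}\mapsto t_p$ moves the point by $O(L_j+\sqrt\Lambda)$ modulo $L_{j-1}$. Hence all $t_p$ stay where the delays coincide with \eqref{eq:steps}.

For $j\le J$, the terms with index less than $j$ are multiples of $qL_j$, and so is $\nu_jL_j$. The terms with index greater than $j$, together with $s_p$, are too small to carry the point across $L_j\Z$. The same holds for $L_0\Z$ and the terms with positive index. Consequently,
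\[
l(t_p)\equiv l(t_{p-1})+1\pmod N,\qquad \xi(t_p)=h^{l(t_{p-1})}_{k_p}\bigl(\xi(t_{p-1})\bigr).
\]
The digits thus follow a path that starts in round $l(t)$ and meets each round once. If $\nu'$ is its displacement, the argument of $G_P$ in \eqref{eq:loop} equals
\[
-P-\sum_{j=1}^JL_j(\nu'_j-\nu_j)+t_*-\sum_{p<N}s_p .
\]
If $\nu'\ne\nu$, the distance of this number from $P\Z$ tends to infinity, and the contribution is $o(P)$. If $\nu'=\nu$, the last factor is $G(t_*-\sum_ps_p)+o(1)$, and integration in $s$ gives the convolution in the definition of $f_\nu$. Paths with displacement $\nu$ are closed, so by cyclicity of the trace their total contribution does not depend on the starting round. Therefore
\[
\lim_{\Lambda\to\infty}P^{-1}\tr\K^N=q^{-J}f_\nu(t_*).
\]
By \eqref{eq:fnu}, all sufficiently large $\Lambda$ give the required delays.
\end{proof}

\section{Proofs of the criteria}\label{sec:proofs}

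\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Constant delays are admissible. Hence absolute stability implies (B1) by \cite[Theorem~2]{YWPT}, and absolute hyperbolicity implies that $A_0$ is hyperbolic by Lemma~\ref{lem:const}. In both cases Lemma~\ref{lem:res} gives (B2). It also gives the last assertion of the theorem.

Conversely, let $r_a<\theta<1$. Take the norm $p$ of Lemma~\ref{lem:norm}(I) and the corresponding set $K$. A solution bounded on $\R$ satisfies \eqref{eq:resp} with $u_k(t)=x(t-\tau_k(t))$. Hence $\sup\|x\|_K\le\theta\sup\|x\|_K$, and $x=0$.

If $A_0$ is Hurwitz, every solution of an initial value problem satisfies
\[
x(t)=e^{A_0t}x(0)+\sum_k\int_0^tG(s)A_kx\bigl(t-s-\tau_k(t-s)\bigr)ds .
\]
Thus $\|x(t)\|_K\le C|x(0)|+\theta\sup_{s\le t}\|x(s)\|_K$, so $x$ is bounded. Since $t-\tau_k(t)\to\infty$ and $G$ is integrable, the same formula gives $\limsup\|x\|_K\le\theta\limsup\|x\|_K$. Hence $x(t)\to0$.

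For bounded delays, apply the boundedness argument to $e^{\kappa t}x(t)$ with $\kappa=c/(1+T)$. The constant $\theta$ increases by at most $C\int_0^\infty\|G(s)\|(e^{c(s+1)}-1)ds$. For small $c$ it remains less than $1$, which proves \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
(I) Fix $\theta\in(r_s,1)$ and take $c_0$ from Lemma~\ref{lem:contr}. We show that $\zeta-\B$ is bounded below on $L^2$ for all $|\zeta|\ge\theta$. A spectral point of maximal modulus is an approximate eigenvalue, so this gives $\rho(\B)<1$, and Lemma~\ref{lem:weight} applies.

Let $\beta$ be a smooth function supported in $[-\eta,\eta]$ with $\int|\beta|^2=1$. Let $\Pi_\omega$ be the Fourier multiplier with symbol $\beta(\cdot-\omega)$. Then $x\mapsto(\Pi_\omega x)_{\omega\in\R}$ is an isometry into $L^2(d\omega\,dt)$. We have
\begin{multline}\label{eq:inter}
\Pi_\omega\B x-\sum_kB_k(\omega)D_k\Pi_\omega x
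=\sum_k\Bigl(\Pi_\omega(G*A_kD_kx)-B_k(\omega)\Pi_\omega D_kx\Bigr)\\
+\sum_kB_k(\omega)[\Pi_\omega,D_k]x .
\end{multline}
Since $B_k$ is Lipschitz, the first sum on the right is $O(\eta)\|x\|$ in $L^2(d\omega\,dt)$. The part of the second sum with $|\omega|>\Omega$ is $O(1/\Omega)\|x\|$.

For $|\omega|\le\Omega$, let $\psi$ be the convolution kernel of $\Pi_\omega$, and put $h(t)=t-\tau_k(t)$. A change of variables gives
\[
\bigl([D_k,\Pi_\omega]x\bigr)(t)=\int_\R\Bigl[\psi\bigl(h(t)-h(s)\bigr)h'(s)-\psi(t-s)\Bigr](D_kx)(s)\,ds .
\]
Here $\psi$ is a Schwartz function, $|h'-1|\le\delta$, and $|h(t)-h(s)-(t-s)|\le\delta|t-s|$. So the bracket is bounded by $C(\eta,\Omega)\,\delta\,(1+|t-s|)^{-2}$, independently of $T$.

Choose $\eta$, then $\Omega$, then $\delta_0$, so that \eqref{eq:inter} has norm at most $c_0\|x\|/4$. Each $D_k$ is within $O(\delta)$ of a contraction. After decreasing $\delta_0$, Lemma~\ref{lem:contr} gives
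\[
\Bigl\|\Bigl(\zeta-\sum_kB_k(\omega)D_k\Bigr)\Pi_\omega x\Bigr\|\ge\frac{c_0}2\|\Pi_\omega x\|
\]
for every $\omega$. Squaring and integrating in $\omega$, we conclude that $\|(\zeta-\B)x\|\ge c_0\|x\|/4$.

(II) We may assume $\delta_0\le1/2$. Take $P$, $\tau_k$ and $\K$ from Lemma~\ref{lem:trace}. Consider the delays $\beta\tau_k+QP$, where $0\le\beta\le1$ and $Q$ is a large integer. They are periodic and have speed at most $\delta_0$. For $|\Re\lambda|<2\gamma$, define on $L^2(\R/P\Z;\C^n)$
\[
\bigl(\K(\beta,\lambda)u\bigr)(t)=\sum_kA_k\int_\R e^{-\lambda(s+\beta\tau_k(t))}G(s)\,u\bigl(t-\beta\tau_k(t)-s\bigr)ds .
\]
This family is continuous in the Hilbert--Schmidt norm and holomorphic in $\lambda$, and $\K(1,0)=\K$.

Substitute $x=e^{\lambda t}y$ in \eqref{eq:dde}, with $y$ of period $P$, and put $u=\dot y+\lambda y-A_0y$. The equation becomes $u=e^{-\lambda QP}\K(\beta,\lambda)u$. A nonzero solution of this form therefore exists exactly when
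\[
\Delta(\beta,\lambda):={\det}_2\bigl(I-e^{-\lambda QP}\K(\beta,\lambda)\bigr)=0 ,
\]
where $\det_2$ is the regularized determinant \cite{Simon}. The function $\Delta$ is continuous, and holomorphic in $\lambda$. Its zero set is invariant under $\lambda\mapsto\lambda+2\pi i/P$. The norms of $\K(\beta,\lambda)$ are uniformly bounded on the line $\Re\lambda=\gamma$, so for large $Q$ there are no zeros on this line.

As $Q\to\infty$, the function $\Delta(1,z/(QP))$ converges locally uniformly to $\det_2(I-e^{-z}\K)$. The limit is not identically zero, and by Lemma~\ref{lem:trace} it has a zero with $\Re z>0$. By Hurwitz's theorem, for large $Q$ the function $\Delta(1,\cdot)$ has a zero in the strip $\Sigma=\{0<\Re\lambda<\gamma\}$. This is the exponentially growing solution.

It remains to find delays for which the system is not hyperbolic. We may assume that no constant delays have this property. Consider the subharmonic function
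\[
\lambda\mapsto\rho\Bigl(e^{-\lambda QP}(\lambda-A_0)^{-1}\sum_kA_k\Bigr).
\]
It is at most $1$ on $\Re\lambda=0$ by Lemma~\ref{lem:const}, and less than $1$ on $\Re\lambda=\gamma$ for large $Q$. It tends to $0$ as $|\Im\lambda|\to\infty$. Hence it is less than $1$ in $\Sigma$. The equation with all delays equal to $QP$ thus has no characteristic root in $\Sigma$. Expanding $y$ in a Fourier series, we see that $\Delta(0,\cdot)$ has no zero in $\Sigma$.

Let $\beta_*$ be the infimum of those $\beta$ for which $\Delta(\beta,\cdot)$ has a zero in $\Sigma$. By periodicity and compactness, $\Delta(\beta_*,\cdot)$ has a zero $\lambda_*\in\overline\Sigma$. If $\lambda_*\in\Sigma$, then $\beta_*>0$, and the zero persists for some $\beta<\beta_*$, a contradiction. Therefore $\Re\lambda_*=0$, and $e^{\lambda_*t}y(t)$ is a nonzero bounded solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
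If all $\mathbf S(U)$ are hyperbolic, so are all $S(\Phi)$, and $A_0$ is hyperbolic by Lemma~\ref{lem:const}. For hyperbolic $A_0$, we have $i\omega\in\sigma(\mathbf S(U))$ if and only if $1\in\sigma(\sum_kB_k(\omega)\otimes U_k)$. If $r_s\ge1$, the latter matrix has spectral radius $1$ for some $\omega$ and $U$, by continuity. Multiplying the $U_k$ by a common phase then produces the eigenvalue $1$.

Hence all $\mathbf S(U)$ are hyperbolic if and only if $A_0$ is hyperbolic and $r_s<1$. In this case the matrices $A_0\otimes I+t\sum_kA_k\otimes U_k$, $0\le t\le1$, are hyperbolic. So $\mathbf S(U)$ is Hurwitz exactly when $A_0$ is.

The conditions on $\mathbf S(U)$ are open by compactness, so they are sufficient by Theorem~\ref{thm:slow}(I). Conversely, the case of constant delays shows that $A_0$ must be Hurwitz or hyperbolic, respectively. Multiplying $A_1,\dots,A_m$ by $1+\varepsilon$ multiplies $r_s$ by the same factor. Robustness and Theorem~\ref{thm:slow}(II) therefore give $r_s<1$.
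\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Fix $\theta\in(r_c,1)$. For $y\in\R$, let $\B_y$ be the operator $\B$ with the constant delays $\tau_k(y)$. By Plancherel's theorem and compactness, $\|(\zeta-\B_y)v\|\ge c_0\|v\|$ for $|\zeta|\ge\theta$, where $c_0>0$ does not depend on the delays.

This time we localize in time. Let $\chi$ be a real Lipschitz function supported in $[-1,1]$ with $\int\chi^2=1$. Put $L=\beta(1+T)$ with a large constant $\beta$, and $\chi_y(t)=L^{-1/2}\chi((t-y)/L)$. Then $\int\|\chi_yx\|^2dy=\|x\|^2$. The function $y\mapsto\chi_y(t)-\chi_y(t')$ has $L^2$ norm $O(|t-t'|/L)$. The inequalities of Minkowski and Young therefore give
\[
\Bigl(\int\|[\chi_y,\B]x\|^2dy\Bigr)^{1/2}=O(1/\beta)\|x\| .
\]

Let $g_k$ be the inverse of $t\mapsto t-\tau_k(t)$. The kernel of $\B$ is $\sum_kG(t-g_k(s))A_kg_k'(s)$. For $s\in\operatorname{supp}\chi_y$ and $c\le1/2$ we have
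\[
|g_k(s)-s-\tau_k(y)|\le\delta(L+T)\le(\beta+1)c,\qquad|g_k'(s)-1|\le2c .
\]
Also, $\int\sup_{|v|\le\varepsilon}\|G(t+v)-G(t)\|\,dt=O(\varepsilon)$. Hence $\|(\B-\B_y)\chi_yx\|=O(\beta c)\|\chi_yx\|$.

Choosing first $\beta$ large and then $c$ small, we obtain $\|(\zeta-\B)x\|\ge c_0\|x\|/2$ for $|\zeta|\ge\theta$. As before, $\rho(\B)<1$, and Lemma~\ref{lem:weight} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The conditions are necessary by \cite[Theorem~2]{YWPT} and Theorem~\ref{thm:arb}.

For sufficiency, fix $T$. We prove an exponential estimate that is uniform over all delays of size at most $T$. By variation of constants, such an estimate passes from the diagonal blocks of a block triangular system to the whole system. The blocks inherit the hypotheses. So we may assume that $A_0,\dots,A_m$ have no common nontrivial invariant subspace. By Theorem~\ref{thm:arb}, we may also assume $r_a=1$.

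1. \emph{An invariant ball.} Take $p$ from Lemma~\ref{lem:norm}(II). The equation $\Lop p=p$, applied at $y$ and at $e^{A_0^*t}y$, gives
\begin{equation}\label{eq:ident}
p(y)=p(e^{A_0^*t}y)+\sum_k\int_0^tp(A_k^*e^{A_0^*s}y)\,ds,\qquad t\ge0 .
\end{equation}
The kernel of $p$ is thus invariant under $A_0^*,\dots,A_m^*$, so $p$ is a norm.

For a solution $x$, let $M(t)=\max_{[-T,t]}\|x\|_K$. Variation of constants and \eqref{eq:ident} give
\[
\Re\langle y,x(t)\rangle\le p(e^{A_0^*t}y)M(0)+\bigl(p(y)-p(e^{A_0^*t}y)\bigr)M(t).
\]
Since $p(e^{A_0^*t}y)>0$ for $y\ne0$, this rules out $\|x(t)\|_K=M(t)>M(0)$. Hence $M$ is constant.

Suppose that the uniform estimate fails. Then there are solutions with history in $K$ for which $\|x(t)\|_K$ is arbitrarily close to $1$ at arbitrarily large times. Shift these times to $0$, and pass to a locally uniform limit of the solutions and to weak limits of the delayed terms. We obtain a Lipschitz function $x:(-\infty,0]\to K$ with $\|x(0)\|_K=1$ and
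\[
\dot x=A_0x+\sum_kA_ku_k,\qquad u_k(t)\in\conv x([t-T,t])\quad\text{for almost all }t .
\]

2. \emph{Normal cones.} Let $\mathcal N(t)=\{y:\Re\langle y,x(t)\rangle=p(y)\}$, and let $E(t)$ be its real span. Note that $E(0)\ne\{0\}$. For $y\in\mathcal N(t)$, compare \eqref{eq:ident} with the variation of constants formula. Equality must hold in each term. Thus $e^{A_0^*s}y\in\mathcal N(t-s)$ for $s\ge0$, and
\begin{equation}\label{eq:max}
\Re\langle A_k^*e^{A_0^*s}y,u_k(t-s)\rangle=p(A_k^*e^{A_0^*s}y)\quad\text{for almost all }s>0 .
\end{equation}
The dimension of $E(t)$ cannot decrease as $t$ decreases. After a time shift we may therefore assume that $E(t)=e^{-A_0^*t}E(0)$ for all $t\le0$.

Apply \eqref{eq:max} to a basis of $E(0)$ contained in $\mathcal N(0)$. If a convex combination of points of $K$ maximizes a linear functional on $K$, so does each point with positive weight. Hence, for almost all $t<0$ and each $k\ge1$,
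\begin{equation}\label{eq:incl}
A_k^*E(t)\subset E(t')\quad\text{for some }t'\in[t-T,t].
\end{equation}
Moreover, for $y\in\mathcal N(t)$ the function $\Re\langle y,x(\cdot)\rangle$ has a maximum at $t$. So $\dot x(t)$ is orthogonal to $E(t)$ in the real scalar product, for almost all $t$.

3. \emph{The limit $t\to-\infty$.} The real exterior powers of $A_0^*$ have real spectrum. Hence $E(t)$ converges to a real subspace $E_\infty$ of the same dimension. This subspace is invariant under $A_0^*$, and under all $A_k^*$ by \eqref{eq:incl}.

Let $\Pi$ be the real orthogonal projection onto $E_\infty$. Then $\Pi A_k=\Pi A_k\Pi$ for $0\le k\le m$. Outside a null set, $\Pi\dot x(t)\to0$, and consequently $\Pi(u_k(t)-x(t))\to0$. The equation gives $\Pi S(0)\Pi x(t)\to0$. Since $S(0)^*$ is invertible on $E_\infty$, it follows that $\Pi x(t)\to0$.

On the other hand, choose unit vectors $y(t)\in\mathcal N(t)$. They approach $E_\infty$, while $\Re\langle y(t),x(t)\rangle=p(y(t))$ is bounded away from zero. This contradiction completes the proof.
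\end{proof}

\section{Conclusions}\label{sec:con}

Absolute stability and absolute hyperbolicity have three thresholds, $r_c\le r_s\le r_a$. The first applies when the product of the size and the speed of the delays is small, the second when only the speed is small, and the third when neither is restricted. They coincide for scalar equations, and the first two coincide for one delay. With two delays, even arbitrarily slow drift can invalidate the constant-delay criterion.

The criterion for admissible delays has no exceptional cases. For the restricted classes of delays, some borderline cases remain. We have not decided what happens for slow delays when $r_s=1$. For bounded delays with $r_a=1$, we have decided only stability, and only when $A_0$ has real spectrum. It would also be interesting to find the exact threshold for a prescribed speed $0<\delta<\infty$.

\end{document}
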